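\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Quantitative simultaneous non-vanishing]{Quantitative simultaneous non-vanishing of $GL(3)\times GL(2)$ and $GL(2)$ $L$-functions at every prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a Hecke-Maass cusp form for $SL_3(\mathbb{Z})$. We evaluate the mean of $L(\half,g\times f)L(\half,f)\lambda_f(\ell)$ over the newforms $f$ of prime level $q$ and any fixed even weight $k\ge2$. For $k\ge 4$ and $q^{1/2}\le \ell<q$, the error is $O(\ell^{1/2}q^{-1/2+\epsilon})$ in mean square over $\ell$, unconditionally. We deduce that for $k\ge4$ and every large prime $q$, both central values are non-zero for $\gg q^{1/3-\epsilon}$ forms $f$, and for $\gg q^{1/2-\epsilon}$ forms if $g$ is self-dual.
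\end{abstract}

\maketitle

\section{Introduction}

An asymptotic for a first moment shows that some member of a family of central $L$-values is non-zero. To count such members one normally needs a second moment, and for $L$-functions of high degree this is rarely available. Here we treat a product of degree $8$, for which a precise twisted first moment can serve as a substitute.

Let $H_k^\star(q)$ be the set of holomorphic newforms of even weight $k$, prime level $q$ and trivial nebentypus. For $f\in H_k^\star(q)$, write $\lambda_f(n)$ for the normalized Hecke eigenvalues and
\[
\omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle}=\frac{12}{q(k-1)}\,\frac{\zeta(2)}{L(1,\mathrm{sym}^2f)}
\]
for the Petersson weight. Given a Hecke-Maass cusp form $g$ for $SL_3(\mathbb Z)$, with dual $\tilde g$, put
\[
\cM(\ell)=\sum_{f\in H_k^\star(q)}\omega_f\,L(\half,g\times f)L(\half,f)\lambda_f(\ell).
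\]
This is a cuspidal analogue of the twisted fourth moment of Kowalski, Michel and VanderKam \cite{kmv}. Following work of Xiaoqing Li \cite{xqli} in the spectral aspect, Khan \cite{khan} evaluated $\cM(1)$ for $k>k_\epsilon$. His error term is $O(q^{-1/14+\epsilon})$, or $O(q^{-1/8+\epsilon})$ when $g$ is self-dual.

Let $0\le\vartheta\le 7/64$ be an admissible exponent towards the Ramanujan conjecture for $GL(2)$ over $\mathbb Q$, at all places. The value $7/64$ is admissible by \cite{ks}. Our main result is the following.

\begin{theorem}\label{main}
Let $k\ge2$ be even and $q$ prime. With $G$, $\widetilde G$ as in \eqref{Gdef} and $B_g$ as in \eqref{Bdef}, define $E(\ell)$ for $1\le \ell<q$ by
\[
\cM(\ell)=\frac{L(1,g)L(1,\tilde g)}{\zeta(2)\,\ell^{1/2}}\Big(B_g(\ell)+\frac{\widetilde G(\half)}{G(\half)}B_{\tilde g}(\ell)\Big)+E(\ell).
\]

(i) If $k\ge4$, then $E(\ell)\ll \ell^{3/4}q^{-1/2+\vartheta+\epsilon}$, and for $1\le L<q$ we have
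\begin{equation}\label{meansq}
\frac1L\sum_{\ell\le L}|E(\ell)|^2\ll q^{-1+\epsilon}\min\big(Lq^{2\vartheta},\,L+q^{1/2}\big).
\end{equation}

(ii) If $k=2$, then $E(\ell)\ll \ell^{1/2}q^{-1/4+\vartheta+\epsilon}$.

\noindent The implied constants depend only on $g$, $k$ and $\epsilon$.
\end{theorem}

Since $B_g(1)=1$, Khan's asymptotic holds in every weight, with error $O(q^{-25/64+\epsilon})$ for $k\ge4$ and $O(q^{-9/64+\epsilon})$ for $k=2$.

The closest earlier work is the reciprocity formula of Blomer and Khan \cite{bk}, which exchanges $q$ and $\ell$. For large $k$ the pointwise bound in (i) is essentially contained there, whereas small weights are treated only in combination with the Maass spectrum. Nunes \cite{nunes} obtained the error $O(q^{-1/2+\vartheta+\epsilon})$ for the untwisted moment of Maass forms over a number field. The new points of Theorem \ref{main} are the range of $k$ and, above all, the estimate \eqref{meansq}. For $L\ge q^{1/2}$ it gives an error of size $(L/q)^{1/2}$, with no loss from the Ramanujan conjecture for either $GL(2)$ or $GL(3)$. In the case of the fourth moment, this size is described in \cite[\S1.2]{bk} as the limit of current methods under that conjecture.

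We turn to non-vanishing. Let $\mathcal N$ be the number of $f\in H_k^\star(q)$ with $L(\half,g\times f)L(\half,f)\ne0$. Khan showed that $\mathcal N\ge1$ once $q$ and $k$ are large in terms of $g$. For self-dual $g$, Yang \cite{yang} found $\gg q^{(1-4\vartheta)/20-\epsilon}$ such forms in the corresponding family of Maass forms, also for squarefree levels and over totally real fields. With $\vartheta=7/64$ his exponent is $9/320$. H\"older's inequality and the large sieve would give only the exponent $1/6$, even with an optimal bound for the fifth moment of $L(\half,f)$.

\begin{corollary}\label{cor}
For every $g$, every even $k\ge4$ and every sufficiently large prime $q$, we have
\[
\mathcal N\gg q^{1/3-\epsilon},\qquad\text{and}\qquad \mathcal N\gg q^{1/2-\epsilon}\ \text{ if $g$ is self-dual}.
\]
For $k=2$ and every $g$ we have $\mathcal N\gg q^{(1-4\vartheta)/6-\epsilon}\ge q^{3/32-\epsilon}$.
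\end{corollary}

\begin{proof}
First we find a fixed $\ell_0$ with $|\cM(\ell_0)|\gg1$. By \cite{js}, $L(1,g)L(1,\tilde g)\neq0$. So $\ell_0=1$ works unless $\widetilde G(\half)=-G(\half)$. In that case $g$ is not self-dual, and $A(1,p)\ne A(p,1)$ for some prime $p$. By \eqref{Bp},
\[
B_g(p)-B_{\tilde g}(p)=\frac{A(1,p)-A(p,1)}{1-1/p}\neq0,
\]
and we take $\ell_0=p$. Next, Theorem \ref{main}, \eqref{beta} and \eqref{Bp} give, for $k\ge4$ and $L<q$,
\begin{equation}\label{Msq}
\sum_{\ell\le L}|\cM(\ell)|^2\ll q^\epsilon\big(1+L^2q^{-1}+Lq^{-1/2}\big).
\end{equation}

Let $P>\ell_0$ with $4\ell_0P^2<q$, and let $\mathcal P$ be the set of primes in $(P,2P]$. The matrix with entries
\[
\sum_f\omega_fL(\half,g\times f)L(\half,f)\lambda_f(\ell_0)\lambda_f(p)\lambda_f(p')\qquad(p,p'\in\mathcal P)
\]
has rank at most $\mathcal N$. By the Hecke relations it equals $\cM(\ell_0)\mathbf I+\mathbf R$, where $\mathbf R=(\cM(\ell_0pp'))_{p,p'}$. On its kernel, $\mathbf R$ acts as the scalar $-\cM(\ell_0)$. Considering the Hilbert-Schmidt norm of $\mathbf R$, we get
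\[
(|\mathcal P|-\mathcal N)\,|\cM(\ell_0)|^2\le 2\sum_{\ell\le4\ell_0P^2}|\cM(\ell)|^2.
\]
For $k\ge4$ and $P=q^{1/3-\epsilon}$, the right side is $o(|\mathcal P|)$ by \eqref{Msq}, so $\mathcal N\gg|\mathcal P|$. For $k=2$ it is $\ll q^\epsilon(1+P^4q^{-1/2+2\vartheta})$, and we take $P=q^{(1-4\vartheta)/6-\epsilon}$.

Now let $g$ be self-dual and $k\ge4$. Then $\ell_0=1$, and both central values are non-negative \cite{guo,lapid}. If $L(\half,f)\ne0$, the root number of $f$ is $1$. Hence $L(\half,f)=2\sum_\ell\lambda_f(\ell)\ell^{-1/2}V(\ell/q^{1/2})$ for a bounded, rapidly decaying function $V$ depending only on $k$. By the Cauchy-Schwarz inequality and \eqref{Msq} with $L=q^{1/2+\epsilon}$,
\begin{equation}\label{deg10}
\sum_f\omega_fL(\half,g\times f)L(\half,f)^2\ll q^\epsilon.
\end{equation}
We also have $\sum_f\omega_fL(\half,g\times f)^2\ll q^{1/2+\epsilon}$ by \eqref{second}, and $\omega_f\ll q^{-1+\epsilon}$ by \cite{hl}. H\"older's inequality now gives
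\[
1\ll\cM(1)\ll (q^{\epsilon})^{1/2}(q^{1/2+\epsilon})^{1/4}(\mathcal Nq^{-1+\epsilon})^{1/4},
\]
so $\mathcal N\gg q^{1/2-\epsilon}$.
\end{proof}

Counting non-vanishing through a rank is in the spirit of VanderKam \cite{vdk}, and the rank inequality is a standard one \cite{alon}. The analogue of \eqref{deg10} in \cite{yang} carries an extra factor $q^\vartheta$. One expects that $\mathcal N\gg q$, and that $E(1)\ll q^{-1/2+\epsilon}$ in every weight. We do not prove either statement.

\medskip
{\it Notation.} The letters $\epsilon$ and $A$ stand for small and large positive constants, which may vary from line to line. Implied constants may depend on them and on $g$ and $k$. We write $e(x)=e^{2\pi ix}$ and $\Theta=y\,d/dy$. We fix a smooth $\Omega\ge0$, supported on $[\half,2]$, with $\sum_Y\Omega(y/Y)=1$ for $y>0$. Here $Y$ runs over the {\it dyadic} numbers $2^j$, $j\in\mathbb Z$. We use three kinds of smooth functions on $\R^\times$.
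\begin{itemize}
\item A {\it bump} is a function $W$ supported in a fixed compact subset of $\R^\times$, with $W^{(j)}\ll_j1$.
\item A {\it wave at scale} $Y\ge1$ is a function $Y^{-1/4}\sum_\pm e(\pm2\sqrt y)W_\pm(y/Y)$, where $W_\pm$ are bumps supported in $y>0$.
\item A function $\phi$ has {\it order} $\eta$ if $\Theta^j\phi(y)\ll_{j,A}|y|^\eta(1+|y|)^{-A}$ for all $j$ and $A$.
\end{itemize}
The constants here are uniform in all varying parameters. Each estimate below depends linearly on finitely many of them. Thus multiplying a bump by $|y|^{s}$, with $\Re s$ bounded, costs a factor $(1+|s|)^{O(1)}$.

\subsection{Sketch}

In this outline we ignore weight functions and oldforms, and write $\cL(\pi)$ for $L(\half,g\times\pi)L(\half,\pi)$. The diagonal of the Petersson formula gives the main term. As in \cite{khan} and \cite{bk}, we transform the off-diagonal by Voronoi summation, additive reciprocity and Voronoi summation again. The Kuznetsov formula then gives
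\[
E(\ell)\approx(q\ell)^{-1/2}\sum_{\pi\text{ of level }\ell}\lambda_\pi(q)\cL(\pi)(1+|t_\pi|)^{-k}.
\]
We carry this out for each dyadic piece of the Bessel function separately, which allows $k$ to be small.

To separate $\lambda_\pi(q)$ by the Cauchy-Schwarz inequality, we need the mean square of $\cL(\pi)$, a moment of degree $16$. For \eqref{meansq} it is enough to know this on average over the level. Let $I(X)=\sum_{C_\pi\le X}|\cL(\pi)|^2/C_\pi$, where $C_\pi$ is the analytic conductor. View each $\pi$ as an oldform of many levels $N\asymp Q$, where $Q\ge X$. The trace formula produces Kloosterman sums of modulus $cN\approx X^2$. Summing these over $N$ gives forms of level $c$, so that
\[
I(X)\ll X^\epsilon\big(Q+I(X^2/Q)\big).
\]
Iteration yields $I(X)\ll X^{1+\epsilon}$, and \eqref{meansq} follows.

The switch from $N$ to $c$ goes back to Deshouillers and Iwaniec \cite{di}. Blomer, Humphries, Khan and Milinovich \cite{bhkm} used it to bound a sixth moment and so reduce the effect of $\lambda_\pi(q)$; see also \cite{bcl}. Enlarging a family to escape a self-dual situation is a device used for quadratic characters by Heath-Brown \cite{hb} and Xiannan Li \cite{xnli}.

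\subsection{Automorphic forms and $L$-functions}

Let $A(r,n)$ be the Fourier coefficients of $g$ as in \cite{gold}. They are even in each variable and $A(1,1)=1$. The $L$-function
\[
L(s,g)=\sum_{n\ge1} A(1,n)n^{-s}=\prod_p\prod_{j=1}^3(1-\alpha_j(p)p^{-s})^{-1}
\]
has gamma factor $\prod_j\Gamma_\R(s+\mu_j)$, where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. Passing to $\tilde g$ replaces $A(r,n)$ by $A(n,r)=\overline{A(r,n)}$ and $\mu_j$ by $-\mu_j$.

Let $\beta$ be the completely multiplicative function with $\beta(p)=\max_j|\alpha_j(p)|$, which also equals $\max_j|\alpha_j(p)|^{-1}$. By \cite{ks,bb} we have $1\le\beta(n)\le n^{5/14}$ and $|\Re\mu_j|\le5/14$. We fix $\theta=9/25$, so that
\[
5/14<\theta,\qquad \theta+\vartheta<0.47.
\]
The $\alpha_j(p)$ are the roots of $x^3-A(1,p)x^2+A(p,1)x-1$, so $\beta(p)\le2+|A(1,p)|$. With Rankin-Selberg theory, this gives the second of the bounds
\begin{equation}\label{beta}
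A(r,n)\ll(rn)^\epsilon\beta(rn),\qquad \sum_{n\ge1}\beta(n)^2n^{-1-\epsilon}\ll1.
\end{equation}
The first follows by writing $A(p^i,p^j)$ as a Schur polynomial.

The letter $\pi$ will run over all holomorphic, Maass and Eisenstein newforms with trivial nebentypus. An Eisenstein newform is given by a primitive character $\chi$ and $t\in\R$. Its level is $\mathrm{cond}(\chi)^2$ and its Hecke eigenvalues are $\sum_{ab=n}\chi(a)\overline\chi(b)(b/a)^{it}$. We write $c_\pi$ for the level of $\pi$ and $t_\pi$ for its spectral parameter, with $t_\pi=i(k'-1)/2$ in weight $k'$. Put
\[
T_\pi=1+|t_\pi|,\qquad C_\pi=c_\pi T_\pi^2.
\]
The eigenvalues $\lambda_\pi(n)$ are real and $\ll n^{\vartheta+\epsilon}$. We set $\lambda_\pi(x)=0$ if $x$ is not an integer. The measure $d\pi$ gives a cusp form the mass $1/L(1,\mathrm{sym}^2\pi)$, and equals $|L(1+2it,\chi^2)|^{-2}dt$ on the Eisenstein series attached to $\chi$. Define
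\begin{gather*}
L(s,g\times\pi)=\sum_{\substack{r,n\ge1\\(r,c_\pi)=1}}\frac{A(r,n)\lambda_\pi(n)}{(r^2n)^s},\\
\cL(s,w;\pi)=L(s,g\times\pi)L(w,\pi).
\end{gather*}
The first function is entire and has conductor $c_\pi^3$. The factor $L(w,\pi)$ is entire unless $\pi$ is an Eisenstein series of level $1$, when it equals $\zeta(w+it)\zeta(w-it)$.

For $f\in H_k^\star(q)$, the gamma factor of $\cL(s,s;f)$ is
\begin{equation}\label{Gdef}
G(s)=(2\pi)^{-4s}\,\Gamma\big(s+\tfrac{k-1}2\big)\prod_{j=1}^3\Gamma\big(s+\tfrac{k-1}2+\mu_j\big).
\end{equation}
Let $\widetilde G$ be the same function for $\tilde g$. The product $\cL(s,s;f)$ has conductor $q^4$ and root number $1$; see \cite[\S1.2]{khan}. With $\cG(v)=G(\half+v)/(vG(\half))$, Cauchy's theorem therefore gives
\begin{equation}\label{afe}
\cL(\half,\half;f)=\frac1{2\pi i}\int_{(2)}\cG(v)q^{2v}\cL(\half+v,\half+v;f)\,dv+\frac{\widetilde G(\half)}{G(\half)}\big(\text{same for }\tilde g\big).
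\end{equation}

\subsection{Trace formula}

If $c_\pi\mid N$, the forms of level $N$ arising from $\pi$ have an orthonormal basis indexed by $u\mid N/c_\pi$. Its normalized Fourier coefficients are
\begin{equation}\label{basis}
\begin{gathered}
\rho_u(n)=\sum_{d\mid u}\xi(u,d)\,d^{1/2}\lambda_\pi(n/d),\\
\xi(u,d)\ll N^{-1/2+\epsilon},\qquad |\xi(1,1)|\gg N^{-1/2-\epsilon},
\end{gathered}
\end{equation}
where $\xi$ depends on $\pi$ and $N$. See \cite{bm} or \cite[\S2.4]{bhkm} for cusp forms, and \cite[\S8]{young} for Eisenstein series. Put $\Delta_N(n,m;\pi)=\sum_u\rho_u(n)\overline{\rho_u(m)}$, and let this be $0$ if $c_\pi\nmid N$.

Let $d^*t$ be the measure $t\tanh(\pi t)\,dt/(2\pi^2)$ on $\R$, together with the mass $(k'-1)/(2\pi^2)$ at $i(k'-1)/2$ for each even $k'\ge2$. For $y>0$ let
\[
\cJ_t(y)=\frac{\pi i}{\sinh \pi t}\big(J_{2it}-J_{-2it}\big)(4\pi\sqrt y).
\]
At $t=i(k'-1)/2$ this equals $2\pi i^{k'}J_{k'-1}(4\pi\sqrt y)$. Set $\cJ_\pi(y)=\cJ_{t_\pi}(y)$ and $\cJ_\pi(-y)=4\epsilon_\pi\cosh(\pi t_\pi)K_{2it_\pi}(4\pi\sqrt y)$, where $\epsilon_\pi$ is the parity of $\pi$, or $0$ if $\pi$ is holomorphic. Finally put
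\[
\widehat\phi(\pi)=\int_{\R^\times}\phi(y)\cJ_\pi(y)\frac{dy}{2|y|}.
\]
We use the formulae of Petersson and Kuznetsov in the following form; see \cite[Ch.~14, 16]{ik} and \cite[\S2.5]{bhkm}.

\begin{lemma}\label{trace}{\bf Trace formula.} Let $n,m\ge1$.

(i) If $h$ is even, entire and rapidly decaying in horizontal strips and on the imaginary axis, then
\begin{multline*}
\int h(t_\pi)\Delta_N(n,m;\pi)\,d\pi\\=1_{n=m}\int h(t)\,d^*t+\sum_{N\mid C}\frac{S(n,m;C)}C\int h(t)\cJ_t\Big(\frac{nm}{C^2}\Big)d^*t.
\end{multline*}
The same holds if $h$ is the indicator function of one point $i(k'-1)/2$.

(ii) If $\phi$ has order $1$, then
\[
\sum_\pm\sum_{N\mid C}\frac{S(\pm n,m;C)}C\phi\Big(\frac{\pm nm}{C^2}\Big)=\int\widehat\phi(\pi)\Delta_N(n,m;\pi)\,d\pi.
\]
\end{lemma}

\begin{lemma}\label{bessel}
(i) If $\phi$ has order $\eta>\vartheta$, then $\widehat\phi(\pi)\ll_\eta T_\pi^{-A}$.

(ii) If $\phi$ is a wave at scale $Y$, then $\widehat\phi(\pi)\ll Y^{-1/2}(1+T_\pi^2/\sqrt Y)^{-A}$.

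(iii) For $T\ge1$ let $h_T(t)=e^{-(t/T)^4}$ and $\Phi_T(y)=T^{-2}\int h_T(t)\cJ_t(y)\,d^*t$. Uniformly in $T$, the function $\Phi_T(y)\Omega(y/Y)$ is a wave at scale $Y$ if $Y\ge1$. If $Y\le1$, it equals $Y^AW(y/Y)$ for a bump $W$.
\end{lemma}

\begin{proof}
Let $\mathcal B=\Theta^2+4\pi^2y$. Bessel's equation reads $\mathcal B\cJ_\pi=-t_\pi^2\cJ_\pi$, so $\widehat{\mathcal B\phi}=-t_\pi^2\widehat\phi$. The crude bound $\cJ_\pi(y)\ll T_\pi^{O(1)}(1+|y|^{-\vartheta-\epsilon})$ gives $\widehat\phi\ll T_\pi^{O(1)}$ in case (i). Since $\mathcal B$ preserves the order, (i) follows.

From now on write $x=4\pi\sqrt y$. For non-holomorphic $\pi$ we have
\begin{equation}\label{mehler}
\cJ_\pi(y)=2\int_\R\cos(x\cosh\xi)\cos(2t_\pi\xi)\,d\xi.
\end{equation}
This is $\ll x^{-1/2}$, by the second derivative test on unit intervals. For holomorphic $\pi$, use $J_n(x)\ll x^{-1/2}$ when $n\le x/2$, and $|J_n(x)|\le1$ otherwise. In all cases a wave satisfies $\widehat\phi\ll Y^{-1/2}(1+T_\pi^2/\sqrt Y)^{1/2}$. When $\mathcal B$ is applied to a wave, the leading terms cancel and the result is $\sqrt Y$ times a wave. Iterating gives (ii).

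In (iii), first let $x\ll1$. The integral over real $t$ is $\frac i\pi\int_\R J_{2it}(x)h_T(t)\,t\,dt/\cosh\pi t$. Move the contour to $\Im t=-B$, for a large integer $B$. The residues contribute $-\pi^{-1}(k'-1)i^{k'}J_{k'-1}(x)h_T(i\frac{k'-1}2)$ for $k'\le 2B$, and cancel the discrete terms with these $k'$. By the power series of the Bessel function, what remains gives $\Theta^j\Phi_T\ll x^{2B}$ for $B\ge j+5$.

Now let $x\gg1$. By \eqref{mehler} and Bessel's integral,
\[
\Phi_T(y)=\frac1{\pi^2}\int_\R\cos(x\cosh\xi)H_1(\xi)\,d\xi-\frac1{2\pi^2}\int_{-\pi}^\pi\sin(x\cos\xi)H_2(\xi)\,d\xi,
\]
where
\begin{align*}
H_1(\xi)&=T^{-2}\int_\R t\tanh(\pi t)h_T(t)\cos(2t\xi)\,dt,\\
H_2(\xi)&=\half T^{-2}\sum_{n\in\mathbb Z\text{ odd}}|n|\,h_T(n/2)e^{in\xi}.
\end{align*}
Integrating or summing by parts $j$ times gives $H_1^{(j)}\ll|\xi|^{-j}$ and $H_2^{(j)}\ll|\sin\xi|^{-j}$. For fixed $T$, the function $H_1$ and its derivatives also decay exponentially. Substitute $\cosh\xi=1+z^2$ in the first integral. Split the second smoothly into parts around $0$ and $\pi$, and substitute $\pm\cos\xi=1-z^2$. Then $\Phi_T$ becomes a sum of terms
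\[
e^{\pm ix}\int_\R e^{\pm ixz^2}H(z)\,dz,\qquad (z\partial_z)^jH\ll1,
\]
with independent signs. Each integral is $\ll x^{-1/2}$: estimate trivially for $|z|\le x^{-1/2}$ and integrate by parts elsewhere. Applying $x\partial_x$ to the integral replaces $H$ by $-\half(H+zH')$, so the same bound persists. This proves (iii).
\end{proof}

The number $h_T(t_\pi)$ is always positive, and is $\gg1$ for $T_\pi\le2T$. So Lemma \ref{trace}(i), Lemma \ref{bessel}(iii), \eqref{basis} and Weil's bound give, for $n\in\{1,q\}$ coprime to $N$,
\begin{equation}\label{count}
\int_{c_\pi\mid N,\ T_\pi\le T}\lambda_\pi(n)^2\,d\pi\ll(Nn)^\epsilon\, T^2(N+n^{1/2}).
\end{equation}

\subsection{Summation formula}

Let $\mathfrak b_j(x)=|x|^{-\mu_j}(\log|x|)^{m_j}$, where $m_j$ is the number of $i<j$ with $\mu_i=\mu_j$. Let $\cV$ be the space of functions $F=\sum_{j=1}^3\mathfrak b_jF_j$, with $F_j$ Schwartz functions on $\R$. A family is {\it bounded in} $\cV$ if the $F_j$ can be chosen with each Schwartz seminorm bounded. The space $\cV$ contains $C_c^\infty(\R^\times)$. It is stable under dilations, under $x\mapsto-x$, and under multiplication by $e(x)$.

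For $\nu\in\{0,1\}$ put
\[
\widetilde F_\nu(z)=\int_\R F(x)\sgn(x)^\nu|x|^{z-1}dx,\qquad\gamma_\nu(z)=(-i)^\nu\prod_{j=1}^3\frac{\Gamma_\R(1-z+\nu+\mu_j)}{\Gamma_\R(z+\nu-\mu_j)}.
\]
For $F\in\cV$, the function $\widetilde F_\nu$ continues meromorphically and decays rapidly in vertical strips. Its poles are cancelled by zeros of $\gamma_\nu$. Hence
\[
\cH F(y)=\sum_\nu\frac{\sgn(y)^\nu}{4\pi i}\int_{(\sigma)}\gamma_\nu(z)\widetilde F_\nu(z)|y|^{z-1}dz
\]
is independent of $\sigma\le1-\theta$. In particular,
\begin{equation}\label{Horder}
\cH F\text{ has order }-\theta\text{ if $F$ is bounded in }\cV.
\end{equation}

\begin{lemma}\label{voronoi}{\bf $GL(3)$ Voronoi summation.} For $F\in\cV$ and $(c,d)=1$,
\[
\sum_{n\ne0}A(n,m)e\Big(\frac{n\overline d}c\Big)F(n)=\sum_{r\mid mc}\frac r{mc^2}\sum_{n\ne0}A(r,n)S\Big(n,md;\frac{mc}r\Big)\cH F\Big(\frac{nr^2}{mc^3}\Big).
\]
\end{lemma}

\begin{proof}
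Replace both $F(x)$ and $\cH F(x)$ by $\sgn(x)^\nu|x|^{-z}$, and call the two resulting Dirichlet series $D_\nu(z)$ and $D^*_\nu(z)$. The formula of Miller and Schmid \cite{ms,gl} says that they are entire, grow polynomially in vertical strips, and satisfy $D_\nu(z)=\gamma_\nu(z)D_\nu^*(1-z)$. The left side is $\sum_\nu\frac1{4\pi i}\int_{(2)}\widetilde F_\nu D_\nu\,dz$, and the integrand is entire. Move the line to $\Re z=-1$ and expand $D^*_\nu$.
\end{proof}

We need the following description of $\cH$, for which see \cite{qi}. There is a kernel $K$ such that $\cH F(y)=\int F(x)K(xy)\,dx$ for $F\in C_c^\infty(\R^\times)$. It satisfies
\begin{equation}\label{kernel}
\overline{K(x)}=\sum_j\mathfrak b_j(x)K_j(x),\qquad K(x)=|x|^{-1/3}e(3x^{1/3})K_\infty(x),
\end{equation}
where the $K_j$ are entire, the cube root is real, and $\Theta^jK_\infty\ll1$ for $|x|\gg1$. For $\psi\in C_c^\infty(\R^\times)$, the function $\cH^{-1}\psi(x)=\int\psi(y)\overline{K(xy)}\,dy$ lies in $\cV$ and has transform $\psi$. By \eqref{kernel}, it is bounded in $\cV$ when $\psi$ is a bump.

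\begin{lemma}\label{phase} Let $V\ge1$.

(i) If $W$ is a bump, then $\cH[e(-x)W(x/V)]$ is a wave at scale $V^2$ plus $V^{-A}$ times a function of order $-\theta$.

(ii) If $\psi$ is a wave at scale $V^2$, then $\cH^{-1}\psi(x)=e(-x)W(x/V)+V^{-A}R(x)$, where $W$ is a bump and $R$ is bounded in $\cV$.
\end{lemma}

\begin{proof}
(i) At $y=V^2\eta$ the transform is $V\int W(\xi)e(-V\xi)K(V^3\xi\eta)\,d\xi$. If $V^3|\eta|\le1$, integrate by parts, using $\Theta^jK(x)\ll|x|^{-\theta}$ for $|x|\ll1$. Otherwise the amplitude has size $|\eta|^{-1/3}$ and the phase is $V(3(\xi\eta)^{1/3}-\xi)$. For $\eta$ outside a fixed compact subset of $(0,\infty)$, the derivative of the phase has size $V(1+|\eta|^{1/3})$, and we again integrate by parts. These two ranges give the remainder.

In the range that is left, the critical points $\xi=\pm\sqrt\eta$ are non-degenerate, with critical values $\pm2\sqrt y$. Stationary phase with parameters \cite{kpy} gives $V^{-1/2}\sum_\pm e(\pm2\sqrt y)W_\pm(\eta)$, with bumps $W_\pm$.

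(ii) At $x=V\xi$ the inverse transform is
\[
V^{3/2}\sum_\pm\int W_\pm(\eta)e(\pm2V\sqrt\eta)\overline{K(V^3\xi\eta)}\,d\eta.
\]
For $|x|\le2V^{-2}$, use the first formula of \eqref{kernel} and integrate by parts. The coefficient of each $\mathfrak b_j(x)$ then has all derivatives $O(V^{-A})$. For $|x|\ge V^{-2}$ the phase is $V(\pm2\sqrt\eta-3(\xi\eta)^{1/3})$. Unless $|\xi|\asymp1$ and $\pm\xi>0$, integration by parts shows that all $x$-derivatives are $O((V+|x|)^{-A})$. In the remaining case the amplitude has size $V^{1/2}$. There is one non-degenerate critical point $\eta=\xi^2$, with critical value $-x$, and stationary phase gives $e(-x)W(\xi)$.
\end{proof}

\subsection{Other prerequisites}

The spectral large sieve \cite[Theorem 2]{di} implies that
\[
\int_{c_\pi=c,\ T_\pi\le T}\Big|\sum_{n\le Z}a_n\lambda_\pi(n)\Big|^2d\pi\ll(cZ)^\epsilon(cT^2+Z)\sum_n|a_n|^2.
\]
Let $\half\le\Re s,\Re w\le\frac34$. The approximate functional equation and \eqref{beta} then give the standard bounds
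\begin{equation}\label{second}
\begin{split}
\int_{c_\pi=c,\ T_\pi\le T}|L(s,g\times\pi)|^2\,d\pi&\ll|s|^{O(1)}(cT^2)^{3/2+\epsilon},\\
\int_{c_\pi=c,\ T_\pi\le T}|L(w,\pi)|^2\,d\pi&\ll|w|^{O(1)}(cT^2)^{1+\epsilon}.
\end{split}
\end{equation}
By the Cauchy-Schwarz inequality for each $c\mid N$, we obtain
\begin{equation}\label{first}
\int_{c_\pi\mid N,\ T_\pi\le T}\beta(N/c_\pi)\,|\cL(s,w;\pi)|\,d\pi\ll|sw|^{O(1)}(NT^2)^{5/4+\epsilon}.
\end{equation}

\section{Arithmetic side}

Here we split $\cM(\ell)$ into a diagonal and an off-diagonal part. For coprime $a,b$ and $\Re s,\Re w>\frac32$, define, as in \cite{bk},
\begin{align*}
\cS_{a,b}(s,w;\pi)&=\sum_{r,n\ge1}\sum_{b\mid D}\frac{A(r,n)}{r^{2s}n^sD^w}\Delta_{a/(a,r)}(n,D;\pi),\\
\cK_{a,b}(s,w;\phi)&=\sum_{\substack{r,C,D\ge1\\a\mid rC,\ b\mid D}}\sum_{n\ne0}\frac{A(r,n)}{r^{2s}|n|^sD^w}\frac{S(n,D;C)}C\phi\Big(\frac{nD}{C^2}\Big).
\end{align*}
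If $\phi$ has order $1$, then $\phi(y)\ll|y|^{1/2+\epsilon}$ and the second series converges absolutely. By Lemma \ref{trace}(ii),
\begin{equation}\label{KS}
\cK_{a,b}(s,w;\phi)=\int_{c_\pi\mid a}\widehat\phi(\pi)\cS_{a,b}(s,w;\pi)\,d\pi.
\end{equation}

\begin{lemma}\label{local}
For $c_\pi\mid a$ we have $\cS_{a,b}=\cL\cdot R_{a,b}$. The function $R_{a,b}$ is holomorphic and $O_{a,b}(1)$ for $\Re s,\Re w>\theta+\vartheta$. For $\Re s,\Re w\ge\half$,
\[
R_{a,b}(s,w;\pi)\ll\frac{\beta(a/c_\pi)}{a^{1-\epsilon}\,b^{\Re w}}\sum_{b_1\mid b}|\lambda_\pi(b_1)|.
\]
The factor $\beta(a/c_\pi)$ may be omitted if $\Re s\ge1$.
\end{lemma}

\begin{proof}
Fix $a_1=(a,r)$ and insert \eqref{basis}. We obtain $O(a^\epsilon)$ terms, indexed by $a_1\mid a/c_\pi$ and $d,d'\mid a/(a_1c_\pi)$. Each is a constant of size $O((a/a_1)^{-1+\epsilon})$ times
\[
\Big(d^{1/2-s}\sum_{(r,a)=a_1}\sum_{n\ge1}\frac{A(r,dn)\lambda_\pi(n)}{r^{2s}n^s}\Big)\Big(d'^{\,1/2-w}\sum_{b\mid D}\frac{\lambda_\pi(D)}{D^w}\Big).
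\]
The $D$-sum equals $b^{-w}L(w,\pi)\sum_{b_1b_2=b}\lambda_\pi(b_1)\mu(b_2)b_2^{-w}$. The first bracket has the same Euler factors as $L(s,g\times\pi)$ at $p\nmid a$. Its part with $r,n\mid a^\infty$ converges absolutely for $\Re s>\theta+\vartheta$, and by \eqref{beta} is
\[
\ll a^\epsilon\beta(a_1d)\,a_1^{-2\Re s}d^{1/2-\Re s}.
\]
The inverse Euler factors of $L(s,g\times\pi)$ at $p\mid a$ contribute $O(a^\epsilon)$. Since $a_1d\mid a/c_\pi$ and $\beta(n)\le n^{1/2}$, both bounds follow.
\end{proof}

Whenever the variable $v$ appears, we write $s=\half+v$. Let $\varphi(y)=2\pi i^kJ_{k-1}(4\pi\sqrt y)$ for $y>0$, and $\varphi(y)=0$ for $y<0$. Put $\varphi_Y(y)=\varphi(y)\Omega(y/Y)$. For $\Re v=2$ and $b<q$, Lemma \ref{trace}(i) in weight $k$ gives
\begin{equation}\label{pet}
\frac{2\pi^2}{k-1}\int_{\substack{c_\pi\mid q\\ \text{weight }k}}\cS_{q,b}(s,s;\pi)\,d\pi=\sum_{r,n\ge1}\frac{A(r,bn)}{(rbn)^{2s}}+\sum_Y\cK_{q,b}(s,s;\varphi_Y).
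\end{equation}
The right side converges absolutely, by Weil's bound and $\varphi(y)\ll |y|^{1/2}$. A form $f\in H_k^\star(q)$ contributes $\omega_fL(s,g\times f)\sum_{b\mid D}\lambda_f(D)D^{-s}$ to the left side. By the Hecke relations,
\[
\sum_{jb=\ell}\Big(\frac bj\Big)^s\sum_{b\mid D}\frac{\lambda_f(D)}{D^s}=\lambda_f(\ell)L(s,f).
\]
So we multiply \eqref{pet} by $\cG(v)q^{2v}(b/j)^s$, sum over $jb=\ell$ and integrate. For the finitely many forms of level $1$, we move the line to $\Re v=\epsilon$. By Lemma \ref{local} and Deligne's bound they contribute $O(q^{-9/14+\epsilon})$. Thus the first term of \eqref{afe} contributes to $\cM(\ell)$ the amount
\begin{equation}\label{split}
\mathcal D(\ell)+\sum_{jb=\ell}\sum_Y\cO_Y(j,b)+O(q^{-1/2}),
\end{equation}
where
\begin{align*}
\mathcal D(\ell)&=\frac1{2\pi i}\int_{(2)}\cG(v)q^{2v}\ell^{-s}\sum_{b\mid\ell}\sum_{r,n\ge1}\frac{A(r,bn)}{(rn)^{2s}}\,dv,\\
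\cO_Y(j,b)&=\frac1{2\pi i}\int_{(2)}\cG(v)q^{2v}\Big(\frac bj\Big)^s\cK_{q,b}(s,s;\varphi_Y)\,dv.
\end{align*}
The second term of \eqref{afe} is obtained by changing $g$ to $\tilde g$, and needs no separate treatment.

\section{Diagonal}

Bump's identity \cite[Proposition 6.6.3]{gold} reads
\begin{equation}\label{bump}
\sum_{r,n\ge1}\frac{A(r,n)}{(rn)^{z}}=\frac{L(z,g)L(z,\tilde g)}{\zeta(2z)}.
\end{equation}
Define multiplicative functions of $\ell$ by
\begin{equation}\label{Bdef}
B_g(p^\nu;z)=\frac{\sum_{m=0}^\nu\sum_{i,j\ge0}A(p^i,p^{j+m})p^{-(i+j)z}}{\sum_{i,j\ge0}A(p^i,p^j)p^{-(i+j)z}},\qquad B_g(\ell)=B_g(\ell;1).
\end{equation}
By \eqref{beta} and the local form of \eqref{bump}, the function $B_g(\ell;z)$ is holomorphic and $\ll\ell^\epsilon\beta(\ell)$ for $\Re z>\half$. The term $m=1$ of the numerator is $p^z$ times the part $j\ge1$ of the denominator, so it can be computed from \eqref{bump}. We find
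\begin{equation}\label{Bp}
B_g(\ell)\ll\ell^\epsilon\beta(\ell),\qquad B_g(p)=\frac{1+A(1,p)-p^{-1}(1+A(p,1))}{1-p^{-2}}.
\end{equation}

\begin{lemma}\label{diag}
For $\ell<q$ we have
\[
\mathcal D(\ell)=\frac{L(1,g)L(1,\tilde g)}{\zeta(2)}\frac{B_g(\ell)}{\ell^{1/2}}+O\big(\beta(\ell)q^{-1/2+\epsilon}\big).
\]
\end{lemma}

\begin{proof}
The sum over $b,r,n$ in $\mathcal D(\ell)$ equals $B_g(\ell;2s)L(2s,g)L(2s,\tilde g)/\zeta(4s)$. Move the line to $\Re v=-\frac14+\epsilon$. The only pole crossed is at $v=0$.
\end{proof}

\section{Off-diagonal -- Part 1}

We now express $\cK_{q,b}$ through forms of level $b$. For $\phi\in C_c^\infty(\R^\times)$ define
\[
F=\cH^{-1}\big(|y|^{-s}\phi\big),\qquad F^*(x)=e(-x)F(-x),\qquad\phi^*_s(y)=|y|^{1/2}\cH F^*(y).
\]
The next lemma is a form of the reciprocity of Blomer and Khan \cite{bk}, and the proof follows their method.

\begin{lemma}\label{recip}
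For $\Re s=\frac52$ and $(a,b)=1$,
\[
\cK_{a,b}(s,s;\phi)=\int_{c_\pi\mid b}\widehat{\phi_s^*}(\pi)\,\cS_{b,a}\big(\half,2s-\half;\pi\big)\,d\pi.
\]
\end{lemma}

\begin{proof}
Let $\Re w$ be large, and put $s'=\half(1+w-s)$ and $w'=\half(3s+w-1)$. In $\cK_{a,b}(s,w;\phi)$, write $rC=mc$ and $D=md$ with $(c,d)=1$. With $\psi=|y|^{-s}\phi$, the series becomes
\[
\sum_{\substack{a\mid mc,\ b\mid md\\(c,d)=1}}\frac{d^{s-w}}{m^{s+w}c^{2s-1}}\sum_{r\mid mc}\frac r{mc^2}\sum_{n\ne0}A(r,n)S\Big(n,md;\frac{mc}r\Big)\psi\Big(cd\,\frac{nr^2}{mc^3}\Big).
\]
The function $\psi(cdy)$ is the transform of $(cd)^{-1}F(x/(cd))$. Hence by Lemma \ref{voronoi},
\begin{equation}\label{middle}
\cK_{a,b}(s,w;\phi)=\sum_{\substack{a\mid mc,\ b\mid md\\(c,d)=1}}\frac1{m^{s+w}c^{2s}d^{2s'}}\sum_{n\ne0}A(n,m)e\Big(\frac{n\overline d}c\Big)F\Big(\frac n{cd}\Big).
\end{equation}
Use $e(n\overline d/c)=e(-n\overline c/d)e(n/(cd))$ and replace $n$ by $-n$. This exchanges $c$ and $d$ in the inner sum, and replaces $F$ by $F^*\in\cV$. We have $s'+w'=s+w$ and $\half(1+w'-s')=s$. So the computation leading to \eqref{middle}, read backwards, gives
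\[
\cK_{a,b}(s,w;\phi)=\cK_{b,a}\big(s',w';|y|^{s'}\cH F^*\big).
\]
The identity holds for each triple $(m,c,d)$ separately, and both sides converge absolutely by \eqref{Horder}.

Apply \eqref{KS} on the right, and continue in $w$ to the half-plane $\Re w>\frac52-\frac1{20}$. There $\Re s'>\theta+\vartheta$ and $\Re w'>1$. The spectral integral is therefore holomorphic, by \eqref{Horder}, Lemma \ref{bessel}(i), Lemma \ref{local} and the convexity bound. Now set $w=s$.
\end{proof}

\begin{lemma}\label{dual}
Let $\Psi_Y(v;\pi)=\widehat{\phi_s^*}(\pi)$ with $\phi=\varphi_Y$ and $s=\half+v$. For $0<\Re v\le2$ this is holomorphic in $v$, and
\[
\Psi_Y(v;\pi)\ll|s|^{O(1)}Y^{-\Re v}\times
\begin{cases}Y^{k/2}(YT_\pi^2)^{-\theta}(1+YT_\pi^2)^{-A},&Y\le1,\\ Y^{-\theta/2}T_\pi^{-A},&Y\ge1.\end{cases}
\]
\end{lemma}

\begin{proof}
Holomorphy is clear, since $\Psi_Y$ is a continuous linear functional of $y^{-s}\varphi_Y$. We suppress the factors $|s|^{O(1)}$. By \eqref{Horder} and Lemma \ref{bessel}(i), any part of $F^*$ that is bounded in $\cV$ contributes $O(T_\pi^{-A})$, because $\half-\theta>\vartheta$.

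$\bullet$ {\it Case 1: $Y\ge1$.} Put $V=\sqrt Y$. The function $y^{-s}\varphi_Y$ is $Y^{-s}$ times a wave at scale $V^2$. By Lemma \ref{phase}(ii), the oscillation of $F$ cancels in $F^*$:
\[
F^*(x)=Y^{-s}\big(W(x/V)+V^{-A}R(x)\big),
\]
with $W$ a bump and $R$ bounded in $\cV$. The transform of $W(x/V)$ is $V\cH W(Vy)$. This is $V^{1-\theta}$ times a function of order $-\theta$, and Lemma \ref{bessel}(i) gives the bound.

$\bullet$ {\it Case 2: $Y\le1$.} Now $y^{-s}\varphi_Y=Y^{k/2-1-v}W(y/Y)$ for a bump $W$. Hence
\[
F^*(x)=Y^{k/2-v}e(-x)F_0(Yx),
\]
with $F_0$ bounded in $\cV$. We set aside the factor $Y^{k/2-v}$, and decompose the rest by means of $\Omega(|x|/V)$ for dyadic $V\ge1$. The piece left over near $x=0$ is $Y^{-\theta}$ times a function bounded in $\cV$, so it contributes $O(Y^{-\theta}T_\pi^{-A})$.

The piece at $V$ has the form $(YV)^{-\theta}(1+YV)^{-A}e(-x)W_V(x/V)$, with $W_V$ a bump. Apply Lemma \ref{phase}(i). The remainders contribute $O(Y^{-\theta}T_\pi^{-A})$ in total. After multiplication by $|y|^{1/2}$, the wave becomes $V$ times a wave at scale $V^2$. By Lemma \ref{bessel}(ii), the waves contribute
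\[
\ll\sum_V(YV)^{-\theta}(1+YV)^{-A}\Big(1+\frac{T_\pi^2}V\Big)^{-A-1}\ll(YT_\pi^2)^{-\theta}(1+YT_\pi^2)^{-A}.
\]
Here we used $(1+YV)(1+T_\pi^2/V)\ge1+YT_\pi^2$.
\end{proof}

\section{Off-diagonal -- Part 2}

This section contains the mean value estimate needed for the forms of level $b$.

\begin{lemma}\label{mean}
For every $\epsilon>0$ there is $B>0$ such that, for $\half\le\Re s,\Re w\le\frac34$ and $X>0$,
\[
I(X;s,w):=\int_{C_\pi\le X}|\cL(s,w;\pi)|^2\frac{d\pi}{C_\pi}\ll(|s|+|w|)^BX^{1+\epsilon}.
\]
\end{lemma}

We first compare $\cL$ with series that are linear in $\lambda_\pi$ and whose coefficients do not depend on $c_\pi$. For a double Dirichlet series write
\[
\Big\|\sum u(m_1,m_2)m_1^{-s}m_2^{-w}\Big\|_\sigma=\sum|u(m_1,m_2)|(m_1m_2)^{-\sigma}.
\]
This norm is submultiplicative. Let $P_0$ be the product of the primes up to a large absolute constant, and put
\[
\cZ_d(s,w;\pi)=d^{1/2}\sum_{(n_1n_2,P_0)=1}\frac{A(1,n_1)\lambda_\pi(n_1n_2/d)}{n_1^sn_2^w}.
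\]

\begin{lemma}\label{euler}
We have $\cL=\cU\cZ_1$ and $\cZ_d=\cU_d\cL$. For each fixed $\sigma>\half$, and uniformly in $\pi$, these satisfy $\|\cU\|_\sigma\ll1$ and $\|\cU_d\|_\sigma\ll d^\epsilon\beta(d)$.
\end{lemma}

\begin{proof}
Let $\mathbf z=(\alpha_1(p)p^{-s},\alpha_2(p)p^{-s},\alpha_3(p)p^{-s},p^{-w})$, and let $\mathsf s_{m,n}$ be the Schur polynomial of the partition $(m,n)$. It is a sum of $O((m+1)^5)$ monomials of degree $m+n$. For $p\nmid P_0$, the Euler factor of $\cZ_1$ is $Z_p=\sum_j\mathsf s_{j,0}(\mathbf z)\lambda_\pi(p^j)$. The Euler factor $L_p$ of $\cL$ is given by the same sum if $p\mid c_\pi$. Otherwise, by Cauchy's identity,
\[
L_p=\sum_{i,j\ge0}\mathsf s_{i+j,i}(\mathbf z)\lambda_\pi(p^j).
\]
Since $\beta(p)p^{\vartheta-1/2}\le p^{-1/30}$, the terms with $i\ge1$ have total norm $O(\beta(p)^2p^{-2\sigma})$. Also $\|L_p^{\pm1}\|_\sigma\ll1$ for all $p$. Thus
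\[
\|Z_p/L_p-1\|_\sigma\ll\beta(p)^2p^{-2\sigma}\le p^{-2/7}.
\]
We choose $P_0$ so that the left side is at most $\half$. By \eqref{beta}, the product of the $Z_p/L_p$ and its inverse then have bounded norm.

Finally, $\cZ_d=0$ unless $(d,P_0)=1$. In that case its Euler factor at $p^m\,\|\,d$ is $p^{m/2}\sum_j\mathsf s_{j+m,0}(\mathbf z)\lambda_\pi(p^j)$, which has norm $\ll(m+1)^5\beta(p)^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mean}]
Call $\kappa>1$ {\it admissible} if $I(X;s,w)\ll(|s|+|w|)^BX^\kappa$ for some $B$, throughout the stated range. Some $\kappa$ is admissible, by the convexity bound and \eqref{count}. We show that if $\kappa$ is admissible, then so is every number greater than $2\kappa/(1+\kappa)$. The infimum of the admissible exponents is then $1$, as required.

Fix a small $\delta>0$. Constants in exponents $O(\delta)$ may depend on $\kappa$ and $B$, but not on $\delta$. We may assume that $|s|+|w|\le X^\delta$, since otherwise $I\ll(|s|+|w|)^{B+\kappa/\delta}$.

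{\it Reduction to Dirichlet polynomials:} For $N_1,N_2>0$ and real $\tau_1,\tau_2$, let
\[
P(\pi)=\sum_na_n\lambda_\pi(n)=\sum_{(n_1n_2,P_0)=1}\frac{A(1,n_1)\lambda_\pi(n_1n_2)}{n_1^{1/2+i\tau_1}n_2^{1/2+i\tau_2}}\,\Omega\Big(\frac{n_1}{N_1}\Big)\Omega\Big(\frac{n_2}{N_2}\Big).
\]
We claim that for $C_\pi\le X$,
\begin{equation}\label{poly}
|\cL(s,w;\pi)|^2\ll X^{O(\delta)}\Big(1+\sum_{N_1,N_2}\iint_{|\tau_1|,|\tau_2|\le X^{2\delta}}|P(\pi)|^2\,d\tau_1d\tau_2\Big),
\end{equation}
where $1\le N_1\le X^{3/2+O(\delta)}$ and $1\le N_2\le X^{1/2+O(\delta)}$ are dyadic.

If $T_\pi\le X^{2\delta}$, this follows from the convexity bound. Otherwise apply the approximate functional equation \cite[Theorem 5.3]{ik}, with test function $e^{u^2}$, to each factor of $\cL$. Any polar term is negligible. After complex conjugation, each dual sum has the same coefficients as the first sum. As $\Re s\ge\half$, the weight attached to the $n$-th coefficient of $L(s,g\times\pi)$ is $n^{-1/2-i\Im s}$ times a function whose $\Theta$-derivatives are $\ll X^{O(\delta)}$. The same holds for $L(w,\pi)$.

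Partition dyadically, and remove these functions by Mellin inversion. Then insert $\cL=\cU\cZ_1$. The product of two dyadic sums becomes a linear combination of polynomials $P$ with parameters $N_1/m_1$ and $N_2/m_2$. By Lemma \ref{euler}, the coefficients have absolute sum $\ll X^{O(\delta)}$. One more partition and Mellin inversion makes the parameters dyadic. The Cauchy-Schwarz inequality gives \eqref{poly}.

The term $1$ in \eqref{poly} contributes $X^{1+O(\delta)}$ to $I$, by \eqref{count}. Now fix $N_1,N_2,\tau_1,\tau_2$. The $a_n$ do not depend on $\pi$ and are supported on $n\asymp N_1N_2$. By \eqref{beta} they satisfy $\sum|a_n|^2\ll X^\delta$. It suffices to bound $\int|P(\pi)|^2C_\pi^{-1}d\pi$ over $C_\pi\le X$ and $T\le T_\pi<2T$, for each dyadic $T$.

{\it Enlarging the level:} Let $X\le Q\le X^2$. Let $W\ge0$ be a bump on $(0,\infty)$ with $W\ge1$ on $[1,2]$. Each $c_\pi\le X$ has $\gg Q/c_\pi$ multiples in $[Q,2Q]$. By \eqref{basis} and positivity, our integral is
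\[
\ll X^\delta T^{-2}\sum_NW\Big(\frac NQ\Big)\sum_{n,m}a_n\overline{a_m}\int h_T(t_\pi)\Delta_N(n,m;\pi)\,d\pi.
\]
Apply Lemma \ref{trace}(i). The diagonal contributes $O(X^{2\delta}Q)$. On writing $C=cN$, the rest is $X^\delta$ times
\[
\Sigma=\sum_Y\sum_{c\ge1}\sum_{n,m}a_n\overline{a_m}\sum_{c\mid C}W\Big(\frac C{cQ}\Big)\frac{S(n,m;C)}C\,\Phi_T(y)\,\Omega\Big(\frac yY\Big),\qquad y=\frac{nm}{C^2}.
\]
Put $X'=N_1N_2/Q$ and $c_Y=X'/\sqrt Y$. The supports restrict the sum to $c\ll c_Y$. In particular, only $O(\log 2X)$ values $Y\ge1$ occur.

{\it Switching the level:} Keeping this restriction on $c$, write
\[
W\Big(\frac C{cQ}\Big)=\int_\R W^\sharp(\tau)\Big(\frac{nm}{c^2Q^2y}\Big)^{i\tau}d\tau,
\]
with $W^\sharp$ a Schwartz function. Apply Lemma \ref{trace}(ii) at level $c$ to $y^{-i\tau}\Phi_T(y)\Omega(y/Y)$. By Lemma \ref{bessel}, its transform is $\ll(1+|\tau|)^{O(1)}H_Y(\pi)$, where
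\[
H_Y(\pi)=\min(1,Y)\,T_\pi^{-2}\big(1+T_\pi^2/\sqrt Y\big)^{-A}.
\]
Using \eqref{basis}, we obtain
\begin{equation}\label{Sigma}
\Sigma\ll\int_\R\sum_Y\sum_{c\ll c_Y}c^{\delta-1}\int_{c_\pi\mid c}H_Y(\pi)\sum_{d\mid c/c_\pi}|P_{d,\tau}(\pi)|^2\,d\pi\,\frac{d\tau}{(1+|\tau|)^A},
\end{equation}
where $P_{d,\tau}(\pi)=d^{1/2}\sum_na_nn^{i\tau}\lambda_\pi(n/d)$.

{\it Returning to $L$-functions:} Let $\widetilde\Omega$ be the Mellin transform of $\Omega$, and put $s_j=\half+i\tau_j-i\tau+z_j$. By Lemma \ref{euler},
\[
P_{d,\tau}(\pi)=\int_{(2)}\int_{(2)}\widetilde\Omega(z_1)\widetilde\Omega(z_2)N_1^{z_1}N_2^{z_2}\,(\cU_d\cL)(s_1,s_2;\pi)\,\frac{dz_1dz_2}{(2\pi i)^2}.
\]
Move both lines to $\Re z_j=\delta$. We cross poles only for the Eisenstein series of level $1$, at $s_2=1\pm it_\pi$. By the rapid decay of $\widetilde\Omega$, the residues are
\[
\ll(dX)^{O(\delta)}(1+|\tau|)^{O(1)}\beta(d)N_2^{1/2}\,|\zeta(1+2it_\pi)|\,T_\pi^{-2}.
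\]
By \eqref{beta} they contribute $\ll X^{O(\delta)}N_2\ll X^{O(\delta)}Q$ to \eqref{Sigma}.

To the shifted integral we apply the Cauchy-Schwarz inequality. By \eqref{beta}, the sum of $\beta(c/c_\pi)^2/c$ over the multiples $c\ll c_Y$ of $c_\pi$ is $\ll c_Y^\delta/c_\pi$. For $c_\pi\ll c_Y$ we have $C_\pi/X'\ll T_\pi^2/\sqrt Y$, and so
\[
\frac{H_Y(\pi)}{c_\pi}\ll\frac{\min(1,Y)}{C_\pi}\Big(1+\frac{C_\pi}{X'}\Big)^{-A}.
\]
As $\kappa$ is admissible,
\[
\int\Big(1+\frac{C_\pi}{X'}\Big)^{-A}|\cL(s_1,s_2;\pi)|^2\frac{d\pi}{C_\pi}\ll(|s_1|+|s_2|)^B(X')^\kappa.
\]
The integrals over $\tau,z_1,z_2$ and the sum over $Y$ now cost only $X^{O(\delta)}$. Altogether,
\[
I(X;s,w)\ll X^{O(\delta)}\big(Q+(X^2/Q)^\kappa\big).
\]
The choice $Q=X^{2\kappa/(1+\kappa)}$ completes the proof.
\end{proof}

\section{Off-diagonal -- Part 3}

We now finish the proof of Theorem \ref{main}. Errors of size $\beta(\ell)q^{-1/2+\epsilon}$ are acceptable in all its assertions, by \eqref{beta} and $\beta(\ell)\le\ell^{1/2}$. In view of \eqref{split} and Lemma \ref{diag}, it remains to estimate $\sum_Y\cO_Y(j,b)$.

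Insert Lemma \ref{recip} in the definition of $\cO_Y(j,b)$. For each $\pi$, move the line to $\Re v=\epsilon$. By Lemma \ref{local},
\[
q^{2v}\Big(\frac bj\Big)^sR_{b,q}\big(\half,\half+2v;\pi\big)\ll q^{-1/2+\epsilon}\,b^{\Re v-1/2}\beta(b/c_\pi)\big(1+|\lambda_\pi(q)|\big).
\]
The only poles are at $2v=\half\pm it_\pi$, for the Eisenstein series of level $1$. At these points $\cG(v)$ decays exponentially in $t_\pi$, and $\sum_Y|\Psi_Y(v;\pi)|\ll T_\pi^{O(1)}$ by Lemma \ref{dual}. The factor $\zeta(1\pm2it_\pi)$ in the residue is absorbed by the measure $d\pi$. So the poles contribute $O(\beta(b)q^{-1/2+\epsilon})$ in total.

On the new line, Lemma \ref{dual} gives, for any $0\le Y_0\le1$,
\[
\sum_{Y\ge Y_0}|\Psi_Y(v;\pi)|\ll|s|^{O(1)}T_\pi^{-k+2\epsilon}(1+Y_0T_\pi^2)^{-1}.
\]
Hence, with $T\ge1$ running over dyadic numbers,
\begin{equation}\label{final}
\sum_{Y\ge Y_0}\cO_Y(j,b)\ll q^{-1/2+\epsilon}\Big(\beta(b)+\sum_T\frac{T^{-k+\epsilon}}{1+Y_0T^2}\int_{(\epsilon)}e^{-|v|}\,\mathcal I(b,T,v)\,|dv|\Big),
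\end{equation}
where
\[
\mathcal I(b,T,v)=b^{-1/2}\int_{c_\pi\mid b,\ T_\pi\le T}\beta(b/c_\pi)\big(1+|\lambda_\pi(q)|\big)\,|\cL(\half,\half+2v;\pi)|\,d\pi.
\]
By \eqref{first},
\begin{equation}\label{pointwise}
\mathcal I(b,T,v)\ll|s|^{O(1)}q^{\vartheta+\epsilon}\,b^{3/4}T^{5/2+\epsilon}.
\end{equation}

$\bullet$ {\it Case 1: $k\ge4$.} Take $Y_0=0$. Then \eqref{final} and \eqref{pointwise} give the pointwise bound in part (i).

For the mean square, put $Z=\min(Lq^{2\vartheta},L+q^{1/2})$. For $b\le L$, the Cauchy-Schwarz inequality and \eqref{count} give
\[
\mathcal I(b,T,v)^2\ll q^\epsilon ZT^2\,\frac1b\int_{c_\pi\mid b,\ T_\pi\le T}\beta(b/c_\pi)^2\,|\cL(\half,\half+2v;\pi)|^2\,d\pi.
\]
Sum over $b\le L'$, where $1\le L'\le L$. By \eqref{beta} and Lemma \ref{mean},
\[
\sum_{b\le L'}\mathcal I(b,T,v)^2\ll q^\epsilon ZT^4\,I\big(L'T^2;\half,\half+2v\big)\ll|s|^{O(1)}q^\epsilon ZL'\,T^{6+\epsilon}.
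\]
The series $\sum_TT^{3-k+\epsilon}$ converges, so Minkowski's inequality in \eqref{final} yields
\[
\sum_{b\le L'}\Big|\sum_Y\cO_Y(j,b)\Big|^2\ll q^{-1+\epsilon}ZL'.
\]
Take $L'=L/j$, sum over $j\le L$ and use the divisor bound. This proves \eqref{meansq}.

$\bullet$ {\it Case 2: $k=2$.} Take $Y_0=b/q$. By \eqref{final} and \eqref{pointwise}, the terms with $Y\ge Y_0$ contribute
\[
\ll q^{-1/2+\vartheta+\epsilon}\,b^{3/4}Y_0^{-1/4}=b^{1/2}q^{-1/4+\vartheta+\epsilon}.
\]
For $Y<Y_0$ we stay at level $q$, and apply \eqref{KS} directly to $\cK_{q,b}(s,s;\varphi_Y)$. The function $\varphi_Y$ is $Y^{1/2-\vartheta-\epsilon}$ times a function of order $\vartheta+\epsilon$. So Lemma \ref{bessel}(i) gives
\[
\widehat{\varphi_Y}(\pi)\ll Y^{1/2-\vartheta-\epsilon}T_\pi^{-A}.
\]
Move the line to $\Re v=\epsilon$. The poles at $s=1\pm it_\pi$ contribute $O(q^\epsilon Y^{1/2-\vartheta-\epsilon})$, by the last assertion of Lemma \ref{local}. By the same lemma and \eqref{first}, the shifted integral is $\ll b^\vartheta q^{1/4+\epsilon}Y^{1/2-\vartheta-\epsilon}$. Summing over $Y<Y_0$ gives $O(b^{1/2}q^{-1/4+\vartheta+\epsilon})$ again. This proves part (ii), and with it Theorem \ref{main}. \qed

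\begin{thebibliography}{99}

\bibitem{alon} N. Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. 18 (2009).

\bibitem{bcl} S. Baluyot, V. Chandee and X. Li, \emph{Low-lying zeros of a large orthogonal family of automorphic $L$-functions}, arXiv:2310.07606.

\bibitem{bb} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. 174 (2011).

\bibitem{bhkm} V. Blomer, P. Humphries, R. Khan and M. Milinovich, \emph{Motohashi's fourth moment identity for non-archimedean test functions and applications}, Compos. Math. 156 (2020).

\bibitem{bk} V. Blomer and R. Khan, \emph{Twisted moments of $L$-functions and spectral reciprocity}, Duke Math. J. 168 (2019).

\bibitem{bm} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. 25 (2015).

\bibitem{di} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).

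\bibitem{gold} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $GL(n,\R)$}, Cambridge Univ. Press, 2006.

\bibitem{gl} D. Goldfeld and X. Li, \emph{Voronoi formulas on $GL(n)$}, Int. Math. Res. Not. (2006).

\bibitem{guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. 83 (1996).

\bibitem{hb} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).

\bibitem{hl} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. 140 (1994).

\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{js} H. Jacquet and J. Shalika, \emph{A non-vanishing theorem for zeta functions of $GL_n$}, Invent. Math. 38 (1976).

\bibitem{khan} R. Khan, \emph{Simultaneous non-vanishing of $GL(3)\times GL(2)$ and $GL(2)$ $L$-functions}, Math. Proc. Cambridge Philos. Soc. 152 (2012); arXiv:1103.5937.

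\bibitem{ks} H. Kim and P. Sarnak, Appendix 2 to H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, J. Amer. Math. Soc. 16 (2003).

\bibitem{kpy} E. M. K{\i}ral, I. Petrow and M. Young, \emph{Oscillatory integrals with uniformity in parameters}, J. Th\'eor. Nombres Bordeaux 31 (2019).

\bibitem{kmv} E. Kowalski, P. Michel and J. VanderKam, \emph{Mollification of the fourth moment of automorphic $L$-functions and arithmetic applications}, Invent. Math. 142 (2000).

\bibitem{lapid} E. Lapid, \emph{On the nonnegativity of Rankin-Selberg $L$-functions at the center of symmetry}, Int. Math. Res. Not. (2003).

\bibitem{xnli} Xiannan Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. 237 (2024).

\bibitem{xqli} Xiaoqing Li, \emph{The central value of the Rankin-Selberg $L$-functions}, Geom. Funct. Anal. 18 (2009).

\bibitem{ms} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $GL(3)$}, Ann. of Math. 164 (2006).

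\bibitem{nunes} R. Nunes, \emph{Spectral reciprocity via integral representations}, Algebra Number Theory 17 (2023).

\bibitem{qi} Z. Qi, \emph{Theory of fundamental Bessel functions of high rank}, Mem. Amer. Math. Soc. 267 (2020).

\bibitem{vdk} J. VanderKam, \emph{Linear independence of Hecke operators in the homology of $X_0(N)$}, J. London Math. Soc. 61 (2000).

\bibitem{yang} L. Yang, \emph{Spectral reciprocity: a Fourier-analytic approach}, arXiv:2512.03305, version of November 2026.

\bibitem{young} M. Young, \emph{Explicit calculations with Eisenstein series}, J. Number Theory 199 (2019).

\end{thebibliography}

\end{document}
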